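\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\epsilon}
\newcommand{\vb}{\bar v}
\newcommand{\Nb}{\bar N}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\av}[1]{\langle #1\rangle}
\title{Third order soft gluon corrections to inclusive pion production in hadronic collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We extend the threshold resummation of the coefficient functions for $pp\to\pi^0X$ from NNLL to N$^3$LL accuracy, and determine all six plus distributions of the N$^3$LO correction in terms of known amplitudes and anomalous dimensions. The results hold for every partonic channel, at fixed rapidity and with full colour dependence. They require the three-parton correlation in the two loop threshold soft function, which we obtain in closed form. It drops out of the NNLO cross section but contributes at the next order.
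\end{abstract}

\section{Introduction}

Pions produced at large transverse momentum $P_t$ in hadronic collisions give the most direct access to the gluon fragmentation function, provided the partonic cross sections are known well enough. The first next-to-leading order (NLO) determination of $\pi^0$ fragmentation functions is due to Chiappetta, Greco, Guillet, Rolli and Werlen \cite{cggrw}, who used the cross sections of ref.~\cite{acgg} and predicted LHC rates within a factor of two. They also met a perturbative difficulty. One of their sets needed scales ranging from $0.39P_t$ to $5.5P_t$ according to the experiment, and the corrections were very large at fixed target energies. The mean momentum fraction of the pion lay between $0.55$ and $0.89$. In this region little energy is left for radiation, and soft gluon logarithms are important \cite{dfv}.

Fragmentation functions are now fitted at NNLO \cite{fits}. The coefficient functions have reached N$^3$LO for $e^+e^-$ annihilation \cite{sia3}, and N$^3$LL and N$^3$LO for semi-inclusive deep inelastic scattering \cite{sidis}. Hadronic collisions are one order behind. The NNLO cross section has been computed numerically by Czakon, Generet, Mitov and Poncelet \cite{cgmp}. The threshold logarithms have been resummed at next-to-leading logarithmic (NLL) accuracy in refs.~\cite{dfv,cgt}, and at NNLL by Hinderer, Ringer, Sterman and Vogelsang \cite{hrsv}. To our knowledge neither the N$^3$LL series nor the full set of N$^3$LO logarithms has been given. Our purpose is to derive both.

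The difficulty comes from colour. When the observed particle is colourless the soft function is a number, known at two \cite{bbm} and three loops \cite{ls}. With four coloured partons it is a matrix, which can contain a correlation among three partons, called a tripole. The two loop matrix was studied in ref.~\cite{bg}, where the tripole was stated to vanish. We will see that only its Born average vanishes, and that it is needed at N$^3$LO. Tripoles have been computed for other observables, among them $N$-jettiness \cite{bdmr} and the transverse energy-energy correlator, which has been resummed at N$^3$LL \cite{teec}. A very recent paper \cite{fd} includes them in the fully differential and transverse momentum soft functions of four Wilson lines. Our two loop tripole should follow from the former by a further integration. We derive it directly and have not made that comparison.

Section 2 states the factorization formulae and the published results that we use. In section 3 we compute the soft function at two loops and its logarithms at three loops. The N$^3$LL and N$^3$LO cross sections are obtained in section 4, and section 5 contains our conclusions.

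\section{One particle inclusive production near threshold}

The pion spectrum in the collision of two leptons or two partons $A,B$ is
\begin{equation}
E_\pi\frac{d\sigma_{AB\to\pi^0}}{d^3P_\pi}=\sum_l\int\frac{dz}{z^2}\,D_l^{\pi^0}(z,\mu)\,E_l\frac{d\sigma_{AB\to l}}{d^3P_l}.
\label{conv}
\end{equation}
For hadron beams one also convolutes with the parton densities. We use massless QCD in the $\overline{\rm MS}$ scheme, with a common renormalization and factorization scale $\mu$. We write
\[
a=\frac{\alpha_s(\mu)}{4\pi},\qquad \frac{da}{d\ln\mu}=-2a\,(\beta_0a+\beta_1a^2+\cdots),\qquad \beta_0=\frac{11}{3}C_A-\frac23N_f .
\]
Threshold corresponds to large Mellin moments $N$. We set $\Nb=Ne^{\gamma_E}$ and neglect terms suppressed by powers of $N$ in kernels and coefficient functions. Fragmentation functions and parton densities then obey the same equation \cite{split},
\begin{equation}
\frac{d\ln D_i(N,\mu)}{d\ln\mu}=-2A_i\ln\Nb+2B_i .
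\label{ap}
\end{equation}
The function $A_i$ is known at four loops \cite{cusp}. Through three loops $A_i=C_i\gamma$, where $C_i=C_F$ or $C_A$. At one loop $B_q=3C_Fa$ and $B_g=\beta_0a$. We also need the eikonal anomalous dimension $\xi$, known at three loops \cite{bs,ls}. With $\gamma=\sum\gamma_na^n$ and $\xi=\sum\xi_na^n$, one has $\gamma_1=4$, $\xi_1=0$ and
\begin{align*}
\gamma_2&=C_A\Big(\frac{268}{9}-\frac{4\pi^2}{3}\Big)-\frac{40}{9}N_f,\\
\xi_2&=C_A\Big(\frac{808}{27}-\frac{11\pi^2}{9}-28\zeta_3\Big)-N_f\Big(\frac{112}{27}-\frac{2\pi^2}{9}\Big).
\end{align*}

We will twice meet the equation $dP/d\ln\mu=2(\gamma L+\xi)$, where $L$ is a logarithm with $dL/d\ln\mu=2$. Its solution is $P=\sum a^nP_n(L)$ with
\begin{align}
P_1&=\tfrac12\gamma_1L^2+\xi_1L+c_1,\nonumber\\
P_2&=\tfrac16\beta_0\gamma_1L^3+\tfrac12(\gamma_2+\beta_0\xi_1)L^2+(\xi_2+\beta_0c_1)L+c_2,\nonumber\\
P_3&=\tfrac1{12}\beta_0^2\gamma_1L^4+\tfrac16(2\beta_0\gamma_2+2\beta_0^2\xi_1+\beta_1\gamma_1)L^3\nonumber\\
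&\quad+\tfrac12(\gamma_3+2\beta_0\xi_2+2\beta_0^2c_1+\beta_1\xi_1)L^2+(\xi_3+2\beta_0c_2+\beta_1c_1)L+c_3 ,
\label{poly}
\end{align}
where the $c_n$ are integration constants.

\subsection{$e^+e^-\to\pi^0$}

For a quark of charge $e_q$ produced at energy $\sqrt s$, the moments of the spectrum in $z_H=2E_\pi/\sqrt s$ factorize as \cite{siares}
\begin{equation}
\sigma_q(N,s)=6\sigma_0e_q^2\,H(s,\mu)\,J_q(L_J)\,D_q^{\pi^0}(N,\mu),\qquad L_J=\ln\frac{\Nb\mu^2}{s}.
\label{ee}
\end{equation}
Here $\sigma_0$ is the pointlike cross section, $H$ is the squared modulus of the minimally subtracted quark form factor, and $J_q$ is the Laplace transform of the jet function of the recoiling parton. For a quark or a gluon,
\begin{equation}
\frac{d\ln J_i}{d\ln\mu}=2(A_iL_J+B_i+C_i\xi).
\label{jet}
\end{equation}
Hence $\ln J_i=\sum a^nP^J_n(L_J)$, where $P^J_n$ follows from eq.~(\ref{poly}) by $\gamma\to C_i\gamma$, $\xi\to B_i+C_i\xi$ and $c_n\to c_n^J$. One has $c_1^J=C_F(7-2\pi^2/3)$ for quarks and $c_1^J=C_A(67/9-2\pi^2/3)-10N_f/9$ for gluons. The two loop jet functions, which fix $c_2^J$, are given in ref.~\cite{jets}.

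\subsection{$p\,p\to\pi^0$}

At threshold the subprocess is $1+2\to3+4$, where parton 3 fragments and parton 4 recoils. Let $s=(p_1+p_2)^2$, $t=(p_1-p_3)^2$, $u=(p_2-p_3)^2$ and
\[
v=1+\frac ts,\qquad \vb=1-v,\qquad w=\frac{-u}{s+t},\qquad x=\frac{s+t+u}{s}=v(1-w).
\]
We normalize the partonic cross section to the Born term:
\begin{equation}
E_3\frac{d\sigma}{d^3p_3}=\frac1{\pi s}\frac{d\sigma^0}{dv}\,K(x),\qquad R(N)=\int_0^1dx\,(1-x)^{N-1}K(x),
\label{defK}
\end{equation}
where $K=\delta(x)+O(a)$ and only the terms singular at $x=0$ are kept.

Our starting point is the threshold factorization formula \cite{los,cgt,hrsv}, which we take from the literature. As in ref.~\cite{bs}, we leave all soft radiation in one factor:
\begin{equation}
R(N)=J_4(L_J)\,\frac{\langle\cM|S|\cM\rangle}{\langle\cM_0|\cM_0\rangle}.
\label{fact}
\end{equation}
The colour vector $\cM=\cM_0+a\cM_1+a^2\cM_2+\cdots$ is the minimally subtracted four parton amplitude, and a sum over helicities is understood. The corresponding hard matrices are given through two loops, for all channels, in ref.~\cite{bfpz}. The soft function $S$ is the renormalized form of
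\begin{equation}
S^b=\sum_X e^{-2Np_4\cdot P_X/s}\,\langle0|\mathcal W^\dagger|X\rangle\langle X|\mathcal W|0\rangle ,
\end{equation}
where $\mathcal W$ is the product of Wilson lines along the four partons.

Write $T_{ij}=T_i^aT_j^a$ for the products of colour charges. The amplitude obeys $d\cM/d\ln\mu=\Gamma\cM$, with \cite{dipole,adg}
\begin{equation}
\Gamma=\gamma\sum_{i<j\le4}T_{ij}\ln\frac{\mu^2}{-s_{ij}-i0}-\sum_{i=1}^4\Big(B_i+\tfrac12C_i\xi\Big)+a^3\Delta(v)+O(a^4).
\label{gam}
\end{equation}
Here $s_{12}=s_{34}=s$, $s_{13}=s_{24}=t$ and $s_{23}=s_{14}=u$. The quadrupole matrix $\Delta$ does not depend on $\mu$. It was computed in ref.~\cite{adg}, and is written out for $2\to2$ kinematics in ref.~\cite{caola}.

\section{Determination of the soft function}

\subsection{Choice of variables}

Take a null vector $\bar p$ with $\bar p\cdot p_4=1$. A null momentum can be written as $k=\omega\,(\bar p+b+\frac12b^2p_4)$, where $\omega=k\cdot p_4$ and $b$ is a transverse vector in $2-2\ep$ dimensions, of Euclidean square $b^2$. This is the usual stereographic projection, with parton 4 sent to infinity. The eikonal factors become
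\begin{equation}
\frac{p_i\cdot p_j}{2\,p_i\cdot k\;p_j\cdot k}=\frac{E_{ij}}{\omega^2},\qquad
E_{ij}=\frac{b_{ij}^2}{(b-b_i)^2(b-b_j)^2},\qquad E_{i4}=\frac1{(b-b_i)^2},
\end{equation}
with $b_{ij}^2=(b_i-b_j)^2=2p_i\cdot p_j/(p_i\cdot p_4\;p_j\cdot p_4)$. The gluon phase space is $\frac12\omega^{1-2\ep}d\omega\,d^{2-2\ep}b/(2\pi)^{3-2\ep}$. Since $b_{13}=\vb\,b_{12}$ and $b_{23}=v\,b_{12}$, the point $b_3$ lies on the segment joining $b_1$ to $b_2$.

We define
\[
L=\ln\frac{\Nb^2\mu^2}{s},\qquad y=\ln\frac v\vb,\qquad \kappa=\ln(v\vb),\qquad \chi=\ln v\ln\vb=\frac{\kappa^2-y^2}{4}.
\]
The variable $y$ is twice the rapidity of parton 3 in the partonic frame. The logarithms $L_{ij}=\ln[4\Nb^2\mu^2/(s^2b_{ij}^2)]$ are then
\begin{equation}
L_{12}=L+\kappa,\qquad L_{13}=L+y,\qquad L_{23}=L-y .
\end{equation}

From now on $\sum_{ij}$ runs over the pairs $12$, $13$, $23$. Colour conservation gives
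\[
\sum_{ij}T_{ij}=-C_S,\qquad C_S=\tfrac12(C_1+C_2+C_3-C_4).
\]
With $F_{kij}=f^{abc}T_k^aT_i^bT_j^c$ and $F=F_{123}$, the colour algebra gives
\begin{equation}
[T_{12},T_{13}]=-[T_{12},T_{23}]=iF .
\label{comm}
\end{equation}
We will also use the Hermitian matrices
\begin{equation}
D=\kappa T_{12}+y(T_{13}-T_{23}),\qquad G=i[T_{12},F],\qquad G'=i[T_{13}-T_{23},F].
\end{equation}

\subsection{The soft function at two loops}

\subsubsection{Definition of the tripole}

Let $[db]=e^{\ep\gamma_E}\pi^{\ep-1}d^{2-2\ep}b$. Dipoles ending on parton 4 give scaleless integrals, so the one loop coefficient is
\begin{align}
S_1^b&=-4\,\Gamma(-2\ep)\Big(\frac{2N\mu}{s}\Big)^{2\ep}\sum_{ij}T_{ij}\int[db]\,E_{ij}\nonumber\\
&=-\frac{4}{\ep^2}\,e^{-\ep\gamma_E}\,\Gamma^2(1-\ep)\Gamma(1+\ep)\sum_{ij}T_{ij}\,e^{\ep L_{ij}} .
\label{one}
\end{align}

At two loops we use the soft currents of Catani and Grazzini \cite{cg}. Double real emission gives $\frac12(S_1^b)^2$ plus terms linear in the $T_{ij}$. The one loop correction to single emission gives further linear terms. All these linear terms are the same for incoming and outgoing partons. The only remaining term in the emission probability is
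\begin{equation}
\frac{(g\mu^\ep)^4(4\pi)^\ep}{2\pi^2}\,c(\ep)\sin(\pi\ep)\sum_{k,i,j}\sigma_{ij}F_{kij}\frac{E_{ki}E_{ij}^\ep}{\omega^{2+2\ep}},\qquad
c(\ep)=\frac{\Gamma^3(1-\ep)\Gamma^2(1+\ep)}{\ep^2\,\Gamma(1-2\ep)} .
\end{equation}
The indices are distinct and run from 1 to 4. The sign $\sigma_{ij}$ is $+1$ if $i$ and $j$ are both incoming, and $-1$ otherwise. Passing to the $\overline{\rm MS}$ coupling and integrating over $\omega$, we find the coefficient of $a^2$:
\begin{equation}
S^b_{\rm tri}=8e^{\ep\gamma_E}c(\ep)\sin(\pi\ep)\,\Gamma(-4\ep)\Big(\frac{2N\mu}{s}\Big)^{4\ep}\sum_{k,i,j}\sigma_{ij}F_{kij}I_{kij},
\label{tri}
\end{equation}
where $I_{kij}=\int[db]\,E_{ki}E_{ij}^\ep$.

For a triplet $\{i,j,4\}$ the integrals depend only on $b_{ij}$. The exchange $i\leftrightarrow j$ leaves them and the signs $\sigma$ unchanged, and reverses the colour factor. These triplets therefore cancel, and only the six orderings of $\{1,2,3\}$ remain.

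\subsubsection{Evaluation of the integral}

The prefactor in eq.~(\ref{tri}) has a double pole, so $I_{kij}$ is needed through $O(\ep^2)$. The integral converges for small negative $\ep$. An inversion about $b_i$, followed by a translation of the image of $b_k$ to the origin, gives
\begin{equation}
I_{kij}=\int\frac{[db]}{b^2}\,|b-q_1|^{-2\alpha_1}|b-q_2|^{-2\alpha_2},\qquad \alpha_1=-4\ep,\quad\alpha_2=\ep ,
\end{equation}
with $|q_1|=1/b_{ki}$, $|q_2|=b_{kj}/(b_{ki}b_{ij})$ and $|q_1-q_2|=1/b_{ij}$. The vectors $q_1,q_2$ are parallel for $j=1,2$ and antiparallel for $j=3$. Let $v_j$ be the signed ratio of the shorter vector to the longer one. Then $v_1=\vb$ and $v_2=v$, while $v_3$ will cancel. We also set
\[
\lambda=\ln(q_2^2/q_1^2)=\ln(b_{kj}^2/b_{ij}^2),\qquad |\lambda|=-2\ln|v_j| .
\]

To isolate the pole, put $m_n=\max(|b|,|q_n|)$ and $\rho_n=\min(|b|,|q_n|)/m_n$, and write
\[
|b-q_n|^{-2\alpha_n}=m_n^{-2\alpha_n}(1+\delta_n),\qquad 1+\delta_n=(1-2\rho_n\cos\theta_n+\rho_n^2)^{-\alpha_n},
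\]
where $\theta_n$ is the angle between $b$ and $q_n$. There are three kinds of terms.

The term without $\delta_n$ is a radial integral of powers over three intervals. It equals
\begin{equation}
-\frac{e^{\ep\gamma_E}\,b_{ki}^{-4\ep}}{\ep\,\Gamma(1-\ep)}\times
\begin{cases}\frac43e^{-\ep\lambda}+\frac16e^{2\ep\lambda},&\lambda\ge0,\\[2pt]
1+\frac12e^{-2\ep\lambda},&\lambda\le0 .\end{cases}
\end{equation}
In both cases the last factor is $\frac32-\ep\lambda+\ep^2\lambda^2-\frac13\ep^3(\lambda^3-|\lambda|^3)+O(\ep^4)$.

After the angular average, the other terms are suppressed by powers of $|b|$ at the origin and at infinity. They can thus be expanded in $\ep$ under the integral. The angular average of a single $\delta_n$ is
\[
{}_2F_1(\alpha_n,\alpha_n+\ep;1-\ep;\rho_n^2)-1=\alpha_n(\alpha_n+\ep)\,\Li_2(\rho_n^2)+O(\ep^3).
\]
Since $\int d\ln b^2\,\Li_2(\rho_n^2)=2\zeta_3$, the two linear terms add up to $28\zeta_3\ep^2$.

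The product $\delta_1\delta_2$ is already of order $\ep^2$ and can be evaluated in two dimensions, with $\delta_n\simeq2\alpha_n\sum_{m\ge1}\rho_n^m\cos(m\theta_n)/m$. Using
\[
\int d\ln b^2\,(\rho_1\rho_2)^m=|v_j|^m\Big(\frac2m-2\ln|v_j|\Big),
\]
we find $4\alpha_1\alpha_2\,[\Li_3(v_j)-\ln|v_j|\,\Li_2(v_j)]$.

Adding the three contributions gives
\begin{equation}
I_{kij}=\frac{e^{\ep\gamma_E}\,b_{ki}^{-4\ep}}{\Gamma(1-\ep)}\Big[-\frac3{2\ep}+\lambda-\ep\lambda^2+\ep^2\Big(\frac{\lambda^3}3+28\zeta_3-\Psi(v_j)\Big)+O(\ep^3)\Big],
\label{master}
\end{equation}
with
\begin{equation}
\Psi(v)=16\,\Li_3(v)-16\ln|v|\,\Li_2(v)-\tfrac83\ln^3|v| .
\label{psi}
\end{equation}
As a check let $b_j\to\infty$, so that $\lambda\to0$ and $v_j\to1$. The integral is then of two point type and the square bracket is exactly
\[
\frac{\Gamma(1-\ep)\Gamma(-\ep)\Gamma(-2\ep)\Gamma(1+2\ep)}{\Gamma(1+\ep)\Gamma(-3\ep)}=-\frac3{2\ep}+12\zeta_3\ep^2+O(\ep^3),
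\]
in agreement with $\Psi(1)=16\zeta_3$.

\subsubsection{Results at two loops}

In eq.~(\ref{tri}) the orderings $kij=312,132$ come with $+F$ and have $\lambda=\pm2\ln v$. The orderings $321,231$ come with $-F$ and have $\lambda=\pm2\ln\vb$. The orderings $213,123$ come with $\pm F$ and have $\lambda=\pm2y$. The common factor is $-2\pi F\ep^{-2}[1+7\zeta_2\ep^2+O(\ep^3)]e^{2\ep L}$. With $\delta\Psi=\Psi(v)-\Psi(\vb)$, it multiplies
\begin{align*}
&-e^{2\ep y}\Big(\frac3\ep+8\ep\ln^2v\Big)+e^{-2\ep y}\Big(\frac3\ep+8\ep\ln^2\vb\Big)+e^{2\ep\kappa}\Big(4y+\frac{16}3\ep^2y^3\Big)-2\ep^2\delta\Psi\\
&\qquad=-8y-\ep^2\Big(\frac{32}3y^3+2\,\delta\Psi\Big)+O(\ep^3).
\end{align*}
Therefore
\begin{equation}
S^b_{\rm tri}=\pi F\Big[16y\Big(\frac1{\ep^2}+\frac{2L}\ep+2L^2+7\zeta_2\Big)+\frac{64}3y^3+4\,\delta\Psi\Big]+O(\ep).
\label{bare}
\end{equation}

Renormalization produces a second tripole, as it does for $N$-jettiness \cite{bdmr}. We have $S=Z^\dagger S^bZ$, where $Z$ is the infrared factor of the amplitude times a colour independent factor. From eqs.~(\ref{gam}) and (\ref{one}), up to an overall phase,
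\[
\ln Z=a\Big(h+\frac{4\pi i}\ep T_{12}\Big)+O(a^2),\qquad h=2\sum_{ij}T_{ij}\Big(\frac1{\ep^2}+\frac{L_{ij}}\ep\Big).
\]
The $O(a^2)$ term of $\ln Z$ is linear in the $T_{ij}$. The Baker-Campbell-Hausdorff formula and eq.~(\ref{comm}) add to the $a^2$ coefficient of $\ln S$ the term
\begin{equation}
\frac{4\pi i}\ep\,[S_1^b+h,T_{12}]=-\pi Fy\Big[\frac{16}{\ep^2}+\frac{32L}\ep+16L^2+\frac{16}3y^2+48\zeta_2\Big]+O(\ep).
\label{ct}
\end{equation}
The poles of eqs.~(\ref{bare}) and (\ref{ct}) cancel. This tests the calculation, and shows that $S$ could not be finite if the bare tripole were zero.

The coefficient of each $T_{ij}$ in $\ln S$ is one and the same function of $L_{ij}$. It can be read from the case $T_3=0$, computed by Becher, Bell and Marti \cite{bbm}, and is given by eq.~(\ref{poly}) with $c_1=\pi^2$ and
\[
c_2=C_A\Big(\frac{2428}{81}+\frac{335\pi^2}{54}-\frac{22\zeta_3}9-\frac{14\pi^4}{15}\Big)+N_f\Big(-\frac{328}{81}-\frac{25\pi^2}{27}+\frac{4\zeta_3}9\Big).
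\]
We thus obtain
\begin{equation}
W\equiv\ln S=-\sum_{ij}T_{ij}P(L_{ij})+a^2\pi F\,\big[16yL^2+\tau(v)\big]+a^3X+O(a^4),
\label{W}
\end{equation}
where $X$ denotes the three loop remainder and
\begin{equation}
\boxed{\;\tau(v)=16y^3+64\zeta_2\,y+4\Psi(v)-4\Psi(1-v).\;}
\label{tau}
\end{equation}

The function $\tau$ vanishes only at $90^\circ$. Indeed the derivative of $\Li_3(v)-\ln v\,\Li_2(v)$ is $\chi/v$, so that
\[
\tau=\frac{16}3\,y\,\big(\ln^2v+\ln^2\vb-8\chi+12\zeta_2\big)+64\int_0^ydy'\,\chi(y').
\]
Euler's relation $\chi=\zeta_2-\Li_2(v)-\Li_2(\vb)$ gives $0<\chi<\zeta_2$, so both terms have the sign of $y$. For small $y$ one has $\tau\simeq(64\zeta_2+32\ln^22)\,y$.

\subsection{The soft function at three loops}

\subsubsection{Evolution equation}

The partonic cross section, multiplied by the moments of the parton densities and of the fragmentation function, does not depend on $\mu$. These moments are taken at $N_i=N|s_{i4}|/s$ \cite{hrsv}. Equations (\ref{ap}), (\ref{jet}) and (\ref{fact}) then imply
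\[
\frac{dS}{d\ln\mu}=-\Gamma_S^\dagger S-S\Gamma_S,\qquad
\Gamma_S=\Gamma+\sum_{i=1}^3(B_i-A_i\ln\Nb_i)+A_4L_J+B_4+C_4\xi .
\]
We eliminate $T_4$ by colour conservation and drop an imaginary multiple of the identity. This gives
\begin{equation}
\Gamma_S=-A_SL-C_S\xi+\gamma\,\Gamma_0+a^3\Delta+O(a^4),\qquad \Gamma_0=D+2\pi iT_{12},
\label{gs}
\end{equation}
with $A_S=\frac12(A_1+A_2+A_3-A_4)$. The $O(a^4)$ remainder contains no $L$. The reason is that $\partial\Gamma_S/\partial\ln N=-2A_S$ to all orders, and that at fixed $a$ and $v$ the soft function depends on $N$ and $\mu$ only through $L$.

Split $\Gamma_S=\Gamma_H+i\Gamma_A$ into Hermitian matrices, and write $\ad_W=[W,\cdot\,]$. The evolution equation is $dS/d\ln\mu=-\{\Gamma_H,S\}+i[\Gamma_A,S]$. Its second term is a unitary rotation, which acts on $W$ in the same way as on $S$. For the first term we use
\begin{align*}
e^{-W/2}\,(de^W)\,e^{-W/2}&=\frac{\sinh(\ad_W/2)}{\ad_W/2}\,dW,\\
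e^{-W/2}\{\Gamma_H,e^W\}e^{-W/2}&=2\cosh(\ad_W/2)\,\Gamma_H .
\end{align*}
It follows that
\begin{equation}
\frac{dW}{d\ln\mu}=-2\Gamma_H-\frac16[W,[W,\Gamma_H]]+i[\Gamma_A,W]+O(a^5).
\label{rgW}
\end{equation}

\subsubsection{Results at three loops}

Insert eq.~(\ref{W}) into eq.~(\ref{rgW}). The dipole sum accounts for all of $-2\Gamma_H$ except $-a^3(\Delta+\Delta^\dagger)$. By eq.~(\ref{comm}), the last term is
\[
i[\Gamma_A,W]=2\pi\gamma F\,[P(L+y)-P(L-y)]+8\pi^2a^3(16yL^2+\tau)\,G+O(a^4).
\]
At order $a^2$ this is $64\pi yLF$, which confirms the logarithm in eq.~(\ref{W}).

For the double commutator we need only the one loop terms, modulo the identity. They are $-4a(LD+2\chi T_{12})$ for $W$ and $4aD$ for $\Gamma_H$. Since $[T_{12},D]=2iyF$,
\[
[W,[W,\Gamma_H]]=256\,a^3\chi y\,\big[L(\kappa G+yG')+2\chi G\big]+O(a^4).
\]
Apart from the dipole sum, the $a^3$ coefficient on the left side of eq.~(\ref{rgW}) is $2\,\partial X/\partial L-4\beta_0\pi F(16yL^2+\tau)$. Integrating in $L$ we find
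\begin{align}
X={}&\pi F\Big\{16\beta_0yL^3+8\gamma_2yL^2+\Big[2\beta_0\tau+\frac{16}3\beta_0y^3+8y(\xi_2+\pi^2\beta_0)\Big]L\Big\}\nonumber\\
&+4\pi^2G\Big(\frac{16}3yL^3+\tau L\Big)-\frac{32}3\chi y\,\big[(\kappa G+yG')L^2+4\chi GL\big]\nonumber\\
&-\tfrac12(\Delta+\Delta^\dagger)L+X_0(v).
\label{X}
\end{align}
The matrix $X_0$ is independent of $N$. We have not computed it, and it does not enter the results below.

\section{Predictions for hadronic collisions}

\subsection{Resummed cross section}

The logarithms of the soft and jet functions vanish at $\mu_S=\sqrt s/\Nb$ and $\mu_J=\sqrt{s/\Nb}$. We evolve both functions to a scale $\mu$ of order $\sqrt s$ with eqs.~(\ref{jet}) and (\ref{gs}). The result is
\begin{equation}
\boxed{\;R(N)=e^{\mathcal E}\,J_4(\mu_J)\,\frac{\langle\cM(\mu)|V^\dagger S(\mu_S)V|\cM(\mu)\rangle}{\langle\cM_0|\cM_0\rangle}\;}
\label{res}
\end{equation}
with
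\begin{equation}
\mathcal E=2\int_{\mu_S}^\mu\frac{d\mu'}{\mu'}\Big[A_S\ln\frac{\mu'^2}{\mu_S^2}+C_S\xi\Big]+2\int_{\mu_J}^\mu\frac{d\mu'}{\mu'}\Big[A_4\ln\frac{\mu'^2}{\mu_J^2}+B_4+C_4\xi\Big].
\end{equation}
The boundary value $S(\mu_S)$ is given by eq.~(\ref{W}) at $L=0$.

The matrix $V$ solves $dV/d\ln\mu=-V(\gamma\Gamma_0+a^3\Delta)$ with $V(\mu_S)=1$. We treat $\Delta$ as a perturbation (see also ref.~\cite{teec}). Put $k=\int_{\mu_S}^\mu\gamma\,d\mu'/\mu'$ and $V=Ye^{-k\Gamma_0}$. Then $dY/d\ln\mu=-a^3Y\,e^{-k\,\ad_{\Gamma_0}}\Delta$. In this correction one loop running suffices, that is $k=-(2/\beta_0)\ln r$ with $r=a(\mu)/a(\mu_S)$. To first order in $\Delta$,
\begin{equation}
V=\Big[1-\frac{a^2(\mu_S)}4\;\frac{1-r^{2(\beta_0+\ad_{\Gamma_0})/\beta_0}}{\beta_0+\ad_{\Gamma_0}}\,\Delta\Big]e^{-k\Gamma_0},
\label{V}
\end{equation}
where the full $k$ is kept in the last factor. The fraction is an entire function of $\ad_{\Gamma_0}$, so no condition on the eigenvalues of $\Gamma_0$ is needed.

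Take $\cM$, $J_4$ and $S$ at two loops, $B_4$, $\xi$ and $\gamma$ at three loops, and $A_i$ and the $\beta$ function at four loops. Let $\ell=\ln\Nb$ and count $a\ell$ as of order one. The omitted boundary terms are $O(a^3)$, the omitted single logarithmic evolution is $O(a^4\ell)$, and the omitted double logarithmic evolution is $O(a^5\ell^2)$. Terms quadratic in $\Delta$ are $O(a^6\ell^2)$. Equation (\ref{res}) thus has relative error $O(a^3)$ at fixed $a\ell$, which is N$^3$LL accuracy. Separate scales for the parton densities and the fragmentation function can be restored with eq.~(\ref{ap}).

For fragmenting quarks, the result can be expressed through $e^+e^-$ data without any parametrization. At fixed angle, the moments of eq.~(\ref{conv}) involve the product $D_q^{\pi^0}R$. Dividing by eq.~(\ref{ee}) at the same $s$ gives
\begin{equation}
D_q^{\pi^0}(N)\,R(N)=\frac{\sigma_q(N,s)}{6\sigma_0e_q^2H}\;\frac{J_4}{J_q}\;\frac{\langle\cM|S|\cM\rangle}{\langle\cM_0|\cM_0\rangle}.
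\end{equation}
If the recoiling parton is a quark or an antiquark, the jet functions cancel as well. The two spectra are then related at N$^3$LL by the hard and soft factors alone.

\subsection{Third order cross section}

Set $\mu^2=s$, so that $L=2\ell$ and $L_J=\ell$. Write $J_4S=\exp(\sum a^n\Omega_n)$, where
\begin{equation}
\Omega_n=P_n^J(\ell)-\sum_{ij}T_{ij}P_n(L_{ij})+\delta_{n2}\,\pi F\,(64y\ell^2+\tau)+\delta_{n3}\,X .
\end{equation}
For any colour matrix $O$ define
\[
\av{O}_n=\sum_{p+q=n}\frac{\langle\cM_p|O|\cM_q\rangle}{\langle\cM_0|\cM_0\rangle}.
\]
The coefficient of $a^3$ in eq.~(\ref{fact}) is
\begin{equation}
\sum_{n=0}^6r_n\ell^n=\Big\langle\Omega_3+\tfrac12\{\Omega_1,\Omega_2\}+\tfrac16\Omega_1^3\Big\rangle_0+\Big\langle\Omega_2+\tfrac12\Omega_1^2\Big\rangle_1+\av{\Omega_1}_2+\av{1}_3 .
\label{R3}
\end{equation}
The quantities $c_3$, $c_3^J$, $X_0$ and $\cM_3$ occur only in $r_0$. The coefficients $r_1,\dots,r_6$ are therefore completely determined.

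To return to $x$ space, note that $\Nb^{-\eta}$ is the Laplace transform of $e^{-\gamma_E\eta}x^{\eta-1}/\Gamma(\eta)$, and expand in $\eta$. The N$^3$LO term of eq.~(\ref{defK}) is
\begin{equation}
\boxed{\;K(x)\Big|_{a^3}=\sum_{m=0}^5K_m\Big[\frac{\ln^mx}x\Big]_++K_\delta\,\delta(x)\;}
\label{n3lo}
\end{equation}
with
\begin{align}
K_5&=6r_6,\qquad K_4=-5r_5,\qquad K_3=4r_4-60\zeta_2r_6,\nonumber\\
K_2&=-3r_3+30\zeta_2r_5+120\zeta_3r_6,\nonumber\\
K_1&=2r_2-12\zeta_2r_4-40\zeta_3r_5+45\zeta_4r_6,\nonumber\\
K_0&=-r_1+3\zeta_2r_3+8\zeta_3r_4-\tfrac{15}2\zeta_4r_5+(144\zeta_5-120\zeta_2\zeta_3)r_6 .
\label{Km}
\end{align}
Only $K_\delta$ is left undetermined.

Several known results are recovered. At one loop, writing $B_4=aB_4^{(1)}+\cdots$,
\[
\Omega_1=(8C_S+2C_4)\ell^2+(B_4^{(1)}-8D)\ell+C_S(2y^2+\pi^2)-8\chi T_{12}+c_1^J .
\]
After conversion to the variable $w$ and to the subtraction of $\cM_1$ used in ref.~\cite{cgt}, this reproduces eq.~(24) of that paper at $\mu^2=s$, including the $\delta(1-w)$ term. At three loops,
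\begin{align*}
K_5&=(8C_S+2C_4)^3,\\
K_4&=-\tfrac52(8C_S+2C_4)^2\big(B_4^{(1)}-8\av{D}_0\big)-\tfrac{10}3\beta_0(8C_S+2C_4)(8C_S+C_4).
\end{align*}
With colourless beams and a quark pair in the final state, these become $8C_F^3$ and $-30C_F^3-\frac{20}3\beta_0C_F^2$, the known $e^+e^-$ coefficients \cite{siares}.

\subsection{Colour averages}

In the orthonormal bases used below, the $T_{ij}$ are real and each Born helicity amplitude is a real vector up to a phase. By eq.~(\ref{comm}), $F$ and $\{\Omega_1,F\}$ are imaginary and antisymmetric, so their Born averages vanish. This is why the tripole is absent at NNLO. At N$^3$LO, the last two terms of eq.~(\ref{W}) contribute the following logarithms to eq.~(\ref{R3}):
\begin{align}
&\frac{512}3\pi^2y\av G_0\,\ell^3+\Big[64\pi y\av F_1-\frac{128}3\chi y\,\av{\kappa G+yG'}_0\Big]\ell^2\nonumber\\
&\qquad+\Big[\Big(8\pi^2\tau-\frac{256}3\chi^2y\Big)\av G_0-\av{\Delta+\Delta^\dagger}_0\Big]\ell .
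\label{nd}
\end{align}
We now compute $\av G_0$ and $\av{G'}_0$ from
\[
G=[T_{12},[T_{12},T_{13}]],\qquad G'=[T_{13}-T_{23},[T_{12},T_{13}]],
\]
dropping multiples of the identity in the $T_{ij}$. The results are collected in table I.

{\it Four quarks.} The colour space has dimension two. Let $\nu=\sqrt{N_c^2-1}$. For $qq\to qq$, in the basis of symmetric and antisymmetric $s$ channel states and in terms of Pauli matrices,
\[
T_{12}=\tfrac12\sigma_z,\qquad T_{13}=-\tfrac14(\nu\sigma_x+\sigma_z),\qquad T_{23}=\tfrac14(\nu\sigma_x-\sigma_z).
\]
Hence $G=-\nu\sigma_x/4$ and $G'=-\nu^2\sigma_z/4$. The $t$ channel octet $|t\rangle$ has $\av{\sigma_x}=-\nu/N_c$ and $\av{\sigma_z}=-1/N_c$, and the $u$ channel octet is $|u\rangle=\sigma_z|t\rangle$. The Born density matrix is proportional to
\[
\phi_t|t\rangle\langle t|+\phi_u|u\rangle\langle u|+\frac{s^2}{tu}\big(|t\rangle\langle u|+|u\rangle\langle t|\big),
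\]
where $\phi_t=(s^2+u^2)/t^2$, $\phi_u=(s^2+t^2)/u^2$ and $\phi_s=(t^2+u^2)/s^2$. For unequal flavours only one exchange is present. The $q\bar q$ channels follow from $T_{12}\leftrightarrow T_{23}$ and $s\leftrightarrow u$, which give $G=-\nu(\nu\sigma_z+\sigma_x)/8$ and $G'=\nu(\nu\sigma_z-3\sigma_x)/8$.

{\it Two quarks and two gluons.} We use the singlet $|1\rangle$ and the two octets $|8_S\rangle$, $|8_A\rangle$ of the gluon pair. Let $U=T_{q\bar q}$ and $U'=T_{qg_1}-T_{qg_2}$, so that $T_{qg_{1,2}}=(\pm U'-U)/2$. Then
\[
U=-\frac{N_c}2|1\rangle\langle1|,\qquad U'=-\Big(\sqrt2\,|1\rangle+\tfrac12\sqrt{N_c^2-4}\,|8_S\rangle\Big)\langle8_A|+\text{h.c.}
\]
With $s_\pm=s_{qg_2}\pm s_{qg_1}$, the Born vector is $s_+(\sqrt2\,|1\rangle+\sqrt{N_c^2-4}\,|8_S\rangle)+N_cs_-|8_A\rangle$. Its squared norm is $\mathcal N=(N_c^2-2)s_+^2+N_c^2s_-^2$, and
\[
\av{[U,[U,U']]}_0=-\frac{N_c^3s_+s_-}{\mathcal N},\qquad \av{[U',[U,U']]}_0=\frac{N_c^3(s_+^2-2s_-^2)}{\mathcal N}.
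\]
One sets $T_{12}=U$, $T_{13}=T_{qg_1}$ for $q\bar q\leftrightarrow gg$, and $T_{13}=U$, $T_{12}=T_{qg_1}$ for $qg\to qg$.

{\it Four gluons.} Let $|s\rangle,|t\rangle,|u\rangle$ be the normalized antisymmetric octet exchanges, with signs such that their sum is zero. The Born vector is $u|t\rangle-t|u\rangle$, of squared norm $(s^2+t^2+u^2)/2$. Since $G$ is odd under $1\leftrightarrow2$, we have $\langle u|G|u\rangle=-\langle t|G|t\rangle$ and $\langle t|G|u\rangle=0$. Now decompose $T_{12}|t\rangle$ into $t$ channel representations $r$, of Casimir $C_r$ and dimension $d_r$. Its antisymmetric part is an octet, and each symmetric component has squared norm $d_r(N_c-C_r/2)^4/[N_c^2(N_c^2-1)]$. Thus
\[
\langle t|G|t\rangle=\langle t|T_{12}\,[N_c-(T_1+T_3)^2]\,T_{12}|t\rangle=\sum_r\frac{(N_c-C_r)\,d_r\,(N_c-C_r/2)^4}{N_c^2(N_c^2-1)}=\frac{N_c}2 .
\]
The octets drop out, leaving the singlet and the two representations with $C_r=2(N_c\pm1)$ and $d_r=N_c^2(N_c\mp1)(N_c\pm3)/4$. The average of $G'$ follows by cyclic permutations of $1,2,3$.

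Table I shows that $\av G_0$ is nonzero at generic angles in every channel except $q\bar q\to q'\bar q'$. By eqs.~(\ref{Km}) and (\ref{nd}), the constant $\tau$ contributes
\begin{equation}
-8\pi^2\,\tau(v)\,\av G_0\;a^3\,\Big[\frac1x\Big]_+
\end{equation}
to $K(x)$. This term cannot be inferred from anomalous dimensions. For $qq'\to qq'$ near $90^\circ$ its coefficient is about $-3.2\,y\,\alpha_s^3$.

\section{Conclusions}

Starting from the standard threshold factorization, we have raised the logarithmic accuracy of inclusive hadron production in hadronic collisions from NNLL to N$^3$LL, eqs.~(\ref{res})--(\ref{V}). We have also determined every plus distribution of the N$^3$LO correction, eqs.~(\ref{R3})--(\ref{Km}), one order beyond the available fixed order calculation. Both results hold for all channels and any number of colours. They rest on the closed form (\ref{tau}) of the two loop tripole and on the three loop logarithms (\ref{X}).

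The improvement concerns the perturbative input to a determination of fragmentation functions. We have not performed a fit, and we make no numerical claim about the uncertainty of LHC rates. The N$^3$LO term proportional to $\delta(1-w)$, which requires $X_0$, and the terms that are integrable at threshold remain to be computed. With the present formulae, hadronic data can enter a fit at the same N$^3$LL accuracy as $e^+e^-$ and deep inelastic data.

\newpage
\noindent{\bf Table caption}

\medskip\noindent
Table I: Born averages of the matrices $G$ and $G'$ in eq.~(\ref{nd}). The first outgoing parton is the one that fragments. Exchanging the two outgoing partons, or the two incoming ones, interchanges $t$ and $u$ and reverses the sign of $\av G_0$. Charge conjugate channels have equal averages.

\begin{center}
\small
\renewcommand{\arraystretch}{2.5}
\begin{tabular}{|c|c|c|}
\hline
{\it Process}&$\av G_0$&$\av{G'}_0$\\ \hline
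$qq'\to qq'$, $q\bar q'\to q\bar q'$&$C_F/2$&$C_F/2$\\ \hline
$q\bar q\to q'\bar q'$&$0$&$-C_F$\\ \hline
$qq\to qq$&$\dfrac{C_F}2\,\dfrac{\phi_t-\phi_u}{\phi_t+\phi_u-2s^2/(N_ctu)}$&$\dfrac{C_F}2\,\dfrac{\phi_t+\phi_u-2N_cs^2/(tu)}{\phi_t+\phi_u-2s^2/(N_ctu)}$\\ \hline
$q\bar q\to q\bar q$&$\dfrac{C_F}2\,\dfrac{\phi_t-N_cu^2/(st)}{\phi_t+\phi_s-2u^2/(N_cst)}$&$\dfrac{C_F}2\,\dfrac{\phi_t-2\phi_s+N_cu^2/(st)}{\phi_t+\phi_s-2u^2/(N_cst)}$\\ \hline
$q\bar q\to gg$, $gg\to q\bar q$&$\dfrac{N_c^3\,(t^2-u^2)}{4[N_c^2(t^2+u^2)-s^2]}$&$\dfrac{N_c^3\,[s^2-2(t-u)^2]}{4[N_c^2(t^2+u^2)-s^2]}$\\ \hline
$qg\to qg$&$\dfrac{N_c^3\,s(s-3u)}{4[N_c^2(s^2+u^2)-t^2]}$&$\dfrac{N_c^3\,(2u^2-3su-s^2)}{4[N_c^2(s^2+u^2)-t^2]}$\\ \hline
$gg\to gg$&$\dfrac{N_c\,(u^2-t^2)}{s^2+t^2+u^2}$&$\dfrac{N_c\,(2s^2-t^2-u^2)}{s^2+t^2+u^2}$\\ \hline
\end{tabular}

\medskip
{\bf Table I}
\end{center}

\end{document}
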